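# The strongest tunable localization peak of a speckle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strongest localization that a weak one-dimensional random potential of given variance can provide throughout a narrow energy window. We also construct a speckle that attains it and that a spatial light modulator of finite aperture can produce. The optimum is found in closed form for every ratio of window width to backscattering rate, including the regime where the Born approximation fails. Below a threshold width a sinusoidal lattice is optimal. Above it the optimal peak is flat with two horns and is stronger than any band gap. At equal disorder strength it exceeds the peak of the random-dimer speckle by a factor of at least 2, and that of any Rayleigh speckle, whatever the pupil, by a factor of at least √2.

## I. Introduction

Waves in a one-dimensional (1D) random medium are exponentially localized [1], at a rate that depends on the correlations of the medium. In the Born approximation, the Lyapunov exponent at wave number $k$ is proportional to the power spectrum of the potential at $2k$ [2]. Izrailev and Krokhin inverted this relation to design potentials with a chosen localization profile [3].

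For ultracold atoms the disorder is usually an optical speckle [4]. Its spectrum can be shaped by placing two slits or two beams on the diffuser [5–7]. Alamir, Capuzzi, Vartabi Kashanian and Vignolo [8] proposed instead to pair the holes of the diffracting plate. Their random-dimer (RD) speckle has a narrow localization peak whose position is set by the pair distance, and they studied its effect on a dragged condensate. Spatial light modulators (SLMs) have since produced non-Rayleigh speckles with customized correlations [9].

These works leave open how strong such a peak can be. The natural figure of merit is the smallest Lyapunov exponent in the energy window occupied by the atoms, because the least localized component controls the tails of the cloud [7]. The Born approximation cannot give the optimum, since it predicts an unlimited peak as the window shrinks. At a single energy, a bound in terms of the variance is known for periodic potentials [10]. The general constraints on Lyapunov exponents are known from conformal mapping theory [11,12], and gratings with a prescribed response can be synthesized by inverse scattering [13]. To our knowledge, the optimum over a window has not been determined.

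In this paper we solve this problem in the weak-disorder limit. We prove an upper bound that holds for every stationary potential, and we construct a speckle that reaches it at every energy of the window.

The paper is organized as follows. Section II introduces the speckle. Section III states the result and derives the constraints that every potential obeys. The resulting extremal problem is solved in Sec. IV, and the optimal speckle is synthesized in Sec. V. Section VI compares it with band gaps and with earlier speckles, and Sec. VII concludes.

## II. Speckle potential with a tunable envelope

In units $\hbar^2/2m_{\rm at}=1$, the atoms obey
$$-\psi''+V(z)\psi=E\psi ,\tag{1}$$
where $V$ is a stationary random potential of finite variance $V_{\rm dis}^2$. Angular brackets denote the disorder average. Let $k_0$ be the wave number at which the peak should sit. We introduce a small inverse length $\varepsilon$ and the slow coordinate $s=\varepsilon z$, and write
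$$E=\langle V\rangle+k_0^2+2\varepsilon k_0x,\qquad V=\langle V\rangle+2\varepsilon k_0v,\qquad V_{\rm dis}^2=8\varepsilon^2k_0^2\Delta^2 .\tag{2}$$
Thus $\langle v^2\rangle=2\Delta^2$. The window is $|x|\le w$, which corresponds to wave numbers within $\varepsilon w$ of $k_0$.

We let $\varepsilon\to0$ at fixed $k_0$, $w$ and $\Delta$, with no assumption on $w/\Delta$. For the parameters used in Ref. [8], $\varepsilon\Delta/k_0\approx0.02$.

The proposed speckle repeats one complex envelope $\kappa_0\in C_c^\infty(0,\ell)$ with random phases:
$$v=\left[\kappa(s)e^{2ik_0z}+{\rm c.c.}\right]+\varepsilon\sum_j\omega_j\chi(s-s_j),\qquad \kappa(s)=\sum_je^{i\theta_j}\kappa_0(s-s_j).\tag{3}$$
Here $s_j=s_0+j\ell$. The variables $s_0\in[0,\ell)$, $\theta_j\in[0,2\pi)$ and $\omega_j\in[-1,1]$ are independent and uniform. The faint background, with $\chi(s)=[\sin(s/2\ell)/(s/2\ell)]^4$, is used only to control the effect of the aperture. The potential is stationary and ergodic. Its power spectrum has no Bragg peak, because the blocks are independent and have zero mean.

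A finite aperture produces only intensity modulations with wave number $|q|\le q_{\max}$, and we require just $q_{\max}>2k_0$. Choose $0<q_0<\min(k_0,q_{\max}-2k_0)$. We pass $\kappa$ through a smooth filter with values in $[0,1]$, equal to 1 for $|q|\le q_0/2$ and to 0 for $|q|\ge q_0$. Since $\kappa_0$ is smooth, this changes $\kappa$ uniformly by $O(\varepsilon^n)$ for every $n$.

A mean $\langle V\rangle=O(\varepsilon)$ then makes $V$ nonnegative. By the Fejér–Riesz–Akhiezer theorem [14], a bounded nonnegative function with spectrum in $|q|\le q_{\max}$ equals $|\mathcal E|^2$ for a field $\mathcal E$ with spectrum in $|q|\le q_{\max}/2$. The filtered potential is therefore exactly a light intensity, and the SLM must display the Fourier transform of $\mathcal E$.

For a large mean intensity,
$$\mathcal E\simeq\langle V\rangle^{1/2}e^{-ik_0z}+2\varepsilon k_0\langle V\rangle^{-1/2}\kappa\, e^{ik_0z}.$$
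The pupil is then a bright spot and a diffuse patch. Their separation tunes $k_0$, as the pair distance does in Ref. [8].

## III. Single-particle localization efficiency

Let $T(L)$ be the transfer matrix of Eq. (1) over a length $L$, measured in the norm $(k_0^2|\psi|^2+|\psi'|^2)^{1/2}$. By subadditivity, the Lyapunov exponent of the amplitude is
$$\gamma(E)=\lim_{L\to\infty}\frac{\langle\ln\|T(L)\|\rangle}{L}=\inf_{L>0}\frac{\langle\ln\|T(L)\|\rangle}{L}.$$
We set $\Gamma(x)=\gamma/\varepsilon$ and $\Gamma_{\min}=\inf_{|x|\le w}\Gamma(x)$.

### A. The optimum

Let $t_0\simeq1.1997$ solve $t_0\tanh t_0=1$, and put $w_c=\Delta/\cosh t_0\simeq0.552\,\Delta$. Define
$$h(w,\Delta)=\sqrt{\Delta^2-w^2}\qquad(w\le w_c).\tag{4}$$
For $w>w_c$, define $h$ parametrically by
$$w=b\,{\rm dn}\,u,\qquad h=\frac{b\,\mathsf K\,Z(u)}{\mathsf K-u},\qquad \Delta^2=b^2\left[2-m-\frac{2\mathsf E}{\mathsf K}+\frac{2Z(u)}{\mathsf K-u}\right],\tag{5}$$
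where $b>0$, $0<m<1$, and $u\in(0,\mathsf K)$ is the unique solution of
$$1-\frac{\mathsf E}{\mathsf K}=m\,{\rm cn}^2u+m\,Z(u)\,\frac{{\rm sn}\,u\;{\rm cn}\,u}{{\rm dn}\,u}.\tag{6}$$
Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals and $Z$ is the Jacobi zeta function, all with parameter $m$.

We shall prove three statements.

**(i) Bound.** Every family of stationary potentials with the variance (2) satisfies $\limsup_{\varepsilon\to0}\Gamma_{\min}\le h(w,\Delta)$. The correlations may depend on $\varepsilon$ in any way.

**(ii) Attainment.** For every $\delta>0$ there is an envelope $\kappa_0$ such that, for all small $\varepsilon$, the filtered speckle (3) has at most the variance (2) and satisfies $\Gamma(x)\ge h-\delta$ at every $|x|\le w$.

**(iii) Band gaps.** If the potentials in (i) have no spectrum in the window, the bound drops to $(\Delta^2-w^2)_+^{1/2}$. This is strictly smaller than $h$ when $w>w_c$.

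### B. Envelope equations

Write $\psi=\alpha e^{ik_0z}+\beta e^{-ik_0z}$ and $\partial_z\psi=ik_0(\alpha e^{ik_0z}-\beta e^{-ik_0z})$. Equation (1) becomes exactly
$$\partial_s\alpha=i(x-v)(\alpha+\beta e^{-2ik_0z}),\qquad \partial_s\beta=-i(x-v)(\beta+\alpha e^{2ik_0z}).\tag{7}$$

For a general stationary $v$, fix any $0<q_0<k_0$. Let $U$ be the spectral component of $v$ in $|q|\le q_0$, and let $\kappa e^{2ik_0z}$ be its component in $|q-2k_0|\le q_0$. Then $\langle|\kappa|^2\rangle\le\Delta^2$. Dropping the fast terms of Eq. (7) leaves
$$\partial_s\alpha=i(x-U)\alpha-i\kappa\beta,\qquad \partial_s\beta=-i(x-U)\beta+i\kappa^*\alpha.\tag{8}$$

Let $Y$ and $Y_0$ be the transfer matrices of Eqs. (7) and (8) over $0\le s\le\ell$. Denote their coefficient matrices by $Q_0+Q_1$ and $Q_0$, and put $P(s)=\int_0^sQ_1$. Integrating by parts in $Y-Y_0=Y_0\int Y_0^{-1}Q_1Y$ gives
$$\|Y-Y_0\|\le Ce^{CX}\sup_s\|P(s)\|,\qquad X=\int_0^\ell(\|Q_0\|+\|Q_1\|)\,ds .\tag{9}$$

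The entries of $Q_1$ have bounded mean square and contain only frequencies larger than $q_0/\varepsilon$ in $s$. Hence $\langle\|P(s)\|^2\rangle=O(\varepsilon^2)$. From $\sup\|P\|^2\le2\int\|P\|\,\|Q_1\|$ we get $\langle\sup\|P\|^2\rangle=O(\varepsilon)$.

It follows that $Y-Y_0\to0$ in probability, uniformly for bounded $x$. Both $\ln\|Y\|$ and $\ln\|Y_0\|$ lie in $[0,X]$, and $\langle X^2\rangle$ is bounded. The difference of their averages therefore also tends to zero.

### C. Constraints

The term $U$ is removed by $(\alpha,\beta)\to(e^{i\int U}\alpha,\,e^{-i\int U}\beta)$, which changes only the phase of $\kappa$. What remains is the Zakharov–Shabat system. Put $A=e^{ix\ell}(Y_0)_{22}$ and $B=(Y_0)_{21}$. We use the following standard facts [15]:

- $A-1$ is a superposition of the waves $e^{2ixs}$, $0\le s\le\ell$, with integrable weight, and $A$ has no zeros for ${\rm Im}\,x\ge0$.
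- For real $x$, $|A|^2=1+|B|^2$ and $\|Y_0\|=|A|+|B|$.
- The trace formula holds:
$$\int_{\mathbb R}\ln|A|\,dx=\frac\pi2\int_0^\ell|\kappa|^2ds.\tag{10}$$

Subadditivity and Sec. III B now give, for each fixed $\ell$ and uniformly for bounded $x$,
$$\Gamma(x)\le g(x)+\frac{\ln2}{\ell}+o(1),\qquad g=\frac{\langle\ln|A|\rangle}{\ell}\ge0 .\tag{11}$$

There is one more constraint. Let $\Lambda=(-\partial_x^2)^{1/2}$, so that $-\Lambda f$ is the upward normal derivative of the Poisson integral of $f$. Then
$$\Lambda\ln|A|\le\ell .\tag{12}$$

To see this, put $\zeta=x+iy$ and $F(\zeta)=A(\zeta)A(\zeta^*)^*$. This function is entire, $F=|A|^2\ge1$ on the real axis, and $e^{2i\ell\zeta}F$ is bounded for $y\ge0$. Thus $\ln|F|$ is at most $2\ell y$ plus the Poisson integral of $2\ln|A|$, with equality at $y=0$. Since $\ln|F|$ is even in $y$, differentiating at $y=0$ gives Eq. (12).

Equation (12) expresses the positivity of the density of states. It is the constraint that the Born approximation misses.

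## IV. The optimal localization peak

We must maximize the minimum of $g$ over the window, subject to $g\ge0$, $\Lambda g\le1$ and $\int g\le\pi\Delta^2/2$. We give a candidate and a dual function that certifies it.

For $0\le a<w<b$, let
$$R(\zeta)=\sqrt{(\zeta^2-a^2)(\zeta^2-b^2)},$$
with $R\sim\zeta^2$ in the upper half plane. On the real axis, $R=|R|$ for $|x|>b$, $R=i|R|$ for $a<x<b$, and $R=-|R|$ for $|x|<a$. We call the intervals $a<|x|<b$ the gaps.

### A. The profile

Define
$$\Gamma_*(\zeta)={\rm Im}\int_b^\zeta\frac{t^2-c^2}{R(t)}\,dt .\tag{13}$$
If $a=0$ we take $c=0$, which gives the semicircle $\Gamma_*(x)=(b^2-x^2)_+^{1/2}$. If $a>0$ we fix $c\in(a,w)$ by
$$\int_a^w\frac{t^2-c^2}{|R(t)|}\,dt=0.\tag{14}$$
In both cases we put $h=\Gamma_*(w)$.

On the real axis $\Gamma_*$ is even and continuous. For $a>0$ it equals $h$ on $[-a,a]$, rises to a maximum at $c$, and returns to $h$ at $w$. It then decreases to zero at $b$ and vanishes beyond.

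In the half plane, $\Gamma_*-y$ is the Poisson integral of these boundary values. Hence
$$\rho\equiv1-\Lambda\Gamma_*={\rm Re}\,\frac{x^2-c^2}{R(x)}\ge0,$$
and $\rho$ vanishes in the gaps. Comparing the terms of order $1/\zeta$ at infinity gives
$$\int\Gamma_*\,dx=\frac\pi2\Delta_*^2,\qquad\Delta_*^2=a^2+b^2-2c^2.\tag{15}$$

### B. The certificate

Define
$$\varphi(\zeta)={\rm Im}\int_b^\zeta\left[1-\frac{R(t)}{t^2-w^2}\right]dt .$$
This function is harmonic, even in $x$, and tends to zero at infinity. On the real axis it vanishes for $|x|\ge b$.

In the right gap, $\varphi'=-|R|/(x^2-w^2)$. So $\varphi$ increases from $a$ to a logarithmic singularity at $w$, and then decreases to zero at $b$. On $[-a,a]$ it is constant. Integrating along the imaginary axis shows that this constant is
$$J=\int_0^\infty\left[\frac{\sqrt{(\lambda^2+a^2)(\lambda^2+b^2)}}{\lambda^2+w^2}-1\right]d\lambda .\tag{16}$$
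Thus $\varphi\ge0$ on the real axis whenever $J\ge0$.

Taking the normal derivative gives the measure
$$d\nu\equiv(1+\Lambda\varphi)\,dx={\rm Re}\,\frac{R(x)}{x^2-w^2}\,dx+\frac{\pi|R(w)|}{2w}\left(\delta_w+\delta_{-w}\right).$$
It is nonnegative, and it is carried by $|x|\le a$, $|x|\ge b$ and the two points $\pm w$.

The operator $\Lambda$ is symmetric and commutes with Poisson smoothing. Evaluating $\varphi$ at height $y$ and letting $y\to0$ therefore gives
$$\int f\,d\nu=\int f\,dx+\int\varphi\,dx-\int\varphi\,(1-\Lambda f)\,dx .\tag{17}$$
This limit is justified for $f=\ln|A|/\ell$, which is integrable with bounded derivatives. It is also justified for semicircles and for $\Gamma_*$. These are continuous, their $\Lambda f$ is locally in $L^p$ for $p<2$, and $\varphi$ has compact support and lies in every $L^{p'}$ with $p'<\infty$.

Suppose now that either
$$a=0\ \text{ and }\ J\ge0,\qquad\text{or}\qquad a>0\ \text{ and }\ J=0.\tag{18}$$
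Let $\nu_0=\nu([-w,w])>0$. For $f=\Gamma_*$ the last term of Eq. (17) vanishes, because $\varphi\rho=0$. Moreover, $\Gamma_*$ equals $h$ on the part of the support of $\nu$ inside the window and vanishes on the rest. Hence
$$h\nu_0=\frac\pi2\Delta_*^2+\int\varphi\,dx.\tag{19}$$

Next take $f=\ln|A|/\ell$ in Eq. (17), use Eqs. (10) and (12), and average over the disorder. Subtracting Eq. (19) yields
$$\nu_0\Big(\min_{|x|\le w}g-h\Big)\le\frac\pi2\left(\langle|\kappa|^2\rangle-\Delta_*^2\right).\tag{20}$$
If $\Delta_*=\Delta$, the right side is nonpositive. We insert this in Eq. (11), let $\varepsilon\to0$, and then let $\ell\to\infty$. This proves (i), once we show that Eq. (18) can be met with $\Delta_*=\Delta$.

### C. The parameters

For $a=0$ we have $\Delta_*=b$. With $w=b/\cosh t$, the integral (16) is elementary and equals $J=b(t\tanh t-1)$. This is nonnegative exactly when $w\le w_c$, which gives Eq. (4).

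For $0<a<b$, the integral $J$ is strictly decreasing in $w$, positive at $w=a$ and negative at $w=b$. It therefore has a unique zero $w(a)$, which is continuous in $a$ down to $a=0$.

By Eq. (14), $c^2$ is the mean of $t^2$ over $(a,w)$ with weight $1/|R|$. As $a\to0$ the total weight diverges while $\int t^2/|R|$ stays bounded. So $c\to0$ and $w/\Delta_*\to1/\cosh t_0$. As $a\to b$ we have $\Delta_*^2\le b^2-a^2\to0$, so $w/\Delta_*\to\infty$. By continuity and scaling, every pair $(w,\Delta)$ with $w>w_c$ is obtained.

To evaluate the integrals, put $m=1-a^2/b^2$, $w=b\,{\rm dn}\,u$ and $t=b\,{\rm dn}\,u'$. Equation (14) gives
$$\frac{c^2}{b^2}=\frac{\mathsf E}{\mathsf K}-\frac{Z(u)}{\mathsf K-u},$$
and in the gaps
$$\Gamma_*(b\,{\rm dn}\,u')=b\left[Z(u')+\frac{u'Z(u)}{\mathsf K-u}\right].\tag{21}$$
Together with Eq. (15), these are Eqs. (5).

The condition $J=0$ means $\varphi(a)=\varphi(b)$, that is,
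$${\rm PV}\!\int_0^{\mathsf K}\frac{{\rm sn}^2u'\,{\rm cn}^2u'}{{\rm sn}^2u-{\rm sn}^2u'}\,du'=0 .$$
Polynomial division reduces this to Eq. (6), by the standard integrals [16]
$$\int_0^{\mathsf K}{\rm sn}^2u'\,du'=\frac{\mathsf K-\mathsf E}{m},\qquad{\rm PV}\!\int_0^{\mathsf K}\frac{du'}{{\rm sn}^2u'-{\rm sn}^2u}=\frac{\mathsf K\,Z(u)}{{\rm sn}\,u\,{\rm cn}\,u\,{\rm dn}\,u}.$$

As a check, let $m\to0$. Then $u\to\pi/4$ and $Z(u')\simeq(m/4)\sin2u'$, so $h\simeq\pi\Delta^2/4w$. This is the Born value for a flat spectrum confined to the window. In the same limit Eq. (21) becomes $(h/2)(\sin2u'+4u'/\pi)$, so the two horns overshoot the plateau by 10.5%.

## V. Synthesis of the optimal speckle

We prove (ii) in three steps. We design one block, then randomize the phases, and finally restore the aperture.

### A. One block

We use an inverse scattering theorem of Korotyaev and Mokeev [17]. Every function $B$ that is entire of exponential type at most $\ell$ and square integrable on the real axis is the coefficient $(Y_0)_{21}$ of some $\kappa\in L^2(0,\ell)$.

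For $w\le w_c$ this theorem is not needed. The constant $\kappa=\Delta$ gives $|B|=\Delta\sinh(\ell\Gamma_*)/\Gamma_*$ in the window, so $\ln|A|\ge\ell h-O(1)$.

For $w>w_c$, put $N(t)=\pi^{-1}\int_0^t\rho$. The even extension of $\Gamma_*$ to $y<0$ is subharmonic, has linear growth, and has Riesz measure $\rho\,dx/\pi$. Its Hadamard representation is
$$\Gamma_*(\zeta)=h+\int_0^\infty\ln\left|1-\zeta^2/t^2\right|dN(t).$$
Let $t_j$ be the smallest solution of $\ell N(t_j)=j$. Fix a small $\eta>0$ and define
$$B(x)=e^{\ell(h-\eta)}\prod_{j\ge4}\left[1-\frac{(x+i\eta)^2}{t_j^2}\right].\tag{22}$$
Since $t_j/j\to\pi/\ell$, this function has exponential type $\ell$.

To estimate it, set $\zeta=x+i\eta$ and $D(t)=\lfloor\ell N(t)\rfloor-\ell N(t)$, so that $|D|\le\min(1,C\ell t)$. Integration by parts gives
$$\sum_{j\ge1}\ln\left|1-\frac{\zeta^2}{t_j^2}\right|-\ell\,[\Gamma_*(\zeta)-h]=\int_0^\infty D(t)\,{\rm Re}\left[\frac2t-\frac1{t-\zeta}-\frac1{t+\zeta}\right]dt .$$

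In this subsection the constants depend on $\eta$ but not on $x$ or $\ell$. The range $t>2|\zeta|$ contributes $O(1)$. On $t<2|\zeta|$, the term $2/t$ contributes at most $2\ln(\ell|\zeta|)+O(1)$ in modulus, and so do the other two terms together.

Since $\rho(0)>0$, the three omitted zeros are of order $1/\ell$. Each omitted factor thus has logarithm $2\ln(\ell|\zeta|)+O(1)$. For large $\ell$ we obtain
$$-10\ln(\ell|\zeta|)-C\le\ln|B(x)|-\ell\,\Gamma_\eta(x)\le-2\ln(\ell|\zeta|)+C,\tag{23}$$
where $\Gamma_\eta(x)=\Gamma_*(x+i\eta)-\eta$ is the Poisson smoothing of $\Gamma_*$. It is nonnegative and bounded, has the same integral as $\Gamma_*$, and tends to $\Gamma_*$ uniformly as $\eta\to0$.

The upper bound in Eq. (23) shows that $B\in L^2$, so an envelope $\kappa$ exists. It also gives
$$\ln|A|\le\ell\,\Gamma_\eta+\tfrac12\ln\left[1+C(\ell|\zeta|)^{-4}\right].$$
By Eq. (10), $\ell^{-1}\int|\kappa|^2\le\Delta^2+o(1)$ as $\ell\to\infty$. The lower bound gives $\ell^{-1}\ln|A|\ge\Gamma_\eta-O(\ell^{-1}\ln\ell)$ throughout the window.

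In both regimes we now append an empty stretch of small relative length, which lowers the mean square below $\Delta^2$, and we call the new length $\ell$. We then approximate $\kappa$ in $L^2$ by a smooth function of compact support. By Gronwall's inequality this changes $A$ uniformly little. Taking $\eta$ small and then $\ell$ large, we have found $\kappa_0\in C_c^\infty(0,\ell)$ with
$$\frac1\ell\int_0^\ell|\kappa_0|^2<\Delta^2,\qquad\frac{\ln|A(x)|}{\ell}\ge h-\frac\delta2\quad(|x|\le w).\tag{24}$$
This block is now fixed. The filter cannot increase $\langle|\kappa|^2\rangle$, and the background adds only $O(\varepsilon^4)$ to $V_{\rm dis}^2$. The variance condition in (ii) therefore holds.

### B. Random phases

Consider Eq. (3) before filtering, and apply Eq. (9) to block $j$ with $U=0$ and envelope $e^{i\theta_j}\kappa_0$. Smoothness gives $\sup\|P\|=O(\varepsilon)$ in every realization. Up to $O(\varepsilon)$, the block acts as $Y_0$ with $B$ replaced by $e^{-i\theta_j}B$.

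A real solution has $\alpha=\beta^*$. Across the block its norm is multiplied by $\big||A|+|B|e^{i(\vartheta-\theta_j)}\big|+O(\varepsilon)$, where $\vartheta$ is independent of $\theta_j$. This factor is bounded away from zero. By Jensen's formula, the average of its logarithm over $\theta_j$ is $\ln|A|+O(\varepsilon)$. This is the random-phase argument of Ref. [18]. Summing over the blocks gives
$$\Gamma(x)\ge\ell^{-1}\ln|A(x)|-O(\varepsilon)\tag{25}$$
uniformly in the window.

### C. Finite aperture

The filter couples all the blocks, and a Lyapunov exponent need not be continuous under small perturbations. We control the change by spectral averaging over the $\omega_j$, an idea taken from Ref. [19].

Let $G(z,z')$ be the Green function at energy $E+i\tau$, with $0<\tau\le1$. For bounded ergodic potentials one has [20]
$$\partial_\tau\gamma=\langle{\rm Im}\,G(z,z)\rangle\ge0,\qquad\delta\gamma=\langle\delta V\,{\rm Re}\,G(z,z)\rangle,\qquad\gamma(E)=\lim_{\tau\to0}\gamma(E+i\tau),$$
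the last relation at every real $E$.

Allow a bounded imaginary potential $-iW$, with $W\ge0$ and $\tau$ included in $W$. Then
$${\rm Im}\,G(z,z)=\int W(z')\,|G(z,z')|^2dz'.$$
On $(z,z+1)$, the function $G(z,\cdot)$ solves a differential equation with bounded coefficients. Hence $\int_z^{z+1}|G|^2\ge C^{-1}|G(z,z)|^2$. If $W\ge W_0$ on that interval, we conclude that
$$|G(z,z)|\le C/W_0,\tag{26}$$
with $C$ independent of $\varepsilon$.

First take $W_0=\tau$. The filter changes $V$ by $O(\varepsilon^6)$, so it changes $\gamma(E+i\tau)$ by $O(\varepsilon^6/\tau)$.

Next let $z$ lie in block $j$. As a function of $\omega_j$, ${\rm Im}\,G(z,z)$ is positive and harmonic in the lower half plane, so it dominates the Poisson integral of its boundary values:
$$\frac12\int_{-1}^1{\rm Im}\,G\,d\omega_j\le\int_{\mathbb R}\frac{{\rm Im}\,G}{1+\omega_j^2}\,d\omega_j\le\pi\,{\rm Im}\,G\big|_{\omega_j=-i}\le\frac{C}{\varepsilon^2}.$$
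The last step is Eq. (26) with $W_0$ of order $\varepsilon^2$. Therefore $0\le\gamma(E+i\tau)-\gamma(E)\le C\tau/\varepsilon^2$, with or without the filter.

Choosing $\tau=\varepsilon^4$, we find that the filter changes $\gamma(E)$ by $O(\varepsilon^2)$, and hence $\Gamma$ by $O(\varepsilon)$. With Eqs. (24) and (25), this proves (ii).

## VI. Band gap versus Anderson localization

### A. Potentials with a gap

Suppose that the window contains no spectrum. Since $A$ has no zeros in the upper half plane, the Cauchy–Riemann equations give
$$\ell-\Lambda\ln|A|=-\partial_x\arg(Y_0)_{22}.$$
Because $|Y_{21}|<|Y_{22}|$, the phase of $Y_{22}$ stays within $\pi/2$ of the Prüfer phase of a real solution, up to a sign and a constant. Dirichlet conditions at the two ends of the sample are a rank-two perturbation of the resolvent, so they create at most two eigenvalues in the window. The phase of $Y_{22}$ therefore varies by at most $4\pi$ across it.

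By Eq. (9), the phase of $(Y_0)_{22}$ varies by at most $5\pi$, with probability tending to one. In every realization it varies by at most $2w\ell+2\int|\kappa|$, by Eq. (8), and this quantity has bounded mean square. Hence
$$\int_{-w}^w(1-\Lambda g)\,dx\le\frac{5\pi}{\ell}+o(1).\tag{27}$$

For $w<\Delta$, use the certificate with $a=0$ and $b=\Delta$. Equation (19) still holds, whatever the sign of $J$. The function $\varphi$ is bounded below and can be negative only inside the window. By Eq. (27), the bound (20) thus acquires only an error $O(1/\ell)+o(1)$. This gives $\limsup\Gamma_{\min}\le\sqrt{\Delta^2-w^2}$. For $w\ge\Delta$, applying this to half-widths just below $\Delta$ gives zero.

It remains to show that $h$ is strictly larger when $w>w_c$. For $w\ge\Delta$ this is clear. For $w_c<w<\Delta$, insert $f=(\Delta^2-x^2)_+^{1/2}$ into Eq. (17), using the certificate with $a>0$. This gives $\int f\,d\nu\le h\nu_0$. On $(-a,a)$ the measure $\nu$ has positive density and $f>f(w)$, so $f(w)<h$. This completes the proof of (iii).

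The exponent of a periodic potential vanishes on its spectrum, so (iii) applies to every periodic potential with $\Gamma_{\min}>0$. Above $w_c$, none of them approaches the optimum, whatever its period. The optimal profile instead has a band of states in $|x|<a$, with density proportional to $\rho$, all sharing the nonzero exponent $h$.

### B. Earlier speckles

Equation (20) involves only $\langle|\kappa|^2\rangle$, the part of the variance near $\pm2k_0$. In addition, $h$ is homogeneous of degree one and, being an optimum, nonincreasing in $w$. Hence $h(w,r\Delta)\le r\,h(w,\Delta)$ for $r\le1$.

*Rayleigh speckles.* For a circular Gaussian field, the normalized spectrum of $V$ is the distribution of $p-p'$, where $p$ and $p'$ are drawn independently from the pupil intensity [7]. Take $q_0<2k_0/3$, and call $p$ and $p'$ linked if $\big||p-p'|-2k_0\big|\le q_0$. This band spans less than an octave, so two linked points have no common neighbor.

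We now use Mantel's argument for triangle-free graphs [21]. Let $n(p)$ be the probability of being linked to $p$. Then $n(p)+n(p')\le1$ on linked pairs. Integrating over these pairs gives $2\overline{n^2}\le\overline n$, where the bar denotes the pupil average. By the Cauchy–Schwarz inequality, $\overline n\le1/2$. Thus $\langle|\kappa|^2\rangle\le\Delta^2/2$, and
$$\limsup_{\varepsilon\to0}\Gamma_{\min}\le h(w,\Delta/\sqrt2)\le\frac{h(w,\Delta)}{\sqrt2}.\tag{28}$$
This covers the designs of Refs. [5–7] and any other pupil, however narrow its slits. For wide windows, $h(w,\Delta/\sqrt2)$ approaches $h(w,\Delta)/2$.

*The RD speckle.* For many holes on a plate of fixed size, the potential of Ref. [8] is $V=\langle V\rangle I(z)(1+\cos2k_0z)$, where $I$ is a Rayleigh speckle of unit mean. A random origin makes it stationary. Its variance is $2\langle V\rangle^2$. The lattice term $\langle V\rangle\cos2k_0z$ carries one quarter of this, and the remainder has a continuous spectrum.

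As $q_0\to0$, the field $U$ therefore tends to zero in mean square, and $\kappa$ tends to a constant of modulus $\Delta/2$. In Eq. (11) we take the limits $\varepsilon\to0$, $q_0\to0$ and $\ell\to\infty$, in this order. The result is
$$\limsup_{\varepsilon\to0}\Gamma_{\min}\le\left(\Delta^2/4-w^2\right)_+^{1/2}\le\frac{h(w,\Delta)}{2}.\tag{29}$$
At this order the RD peak is no higher than the Bragg gap of its mean lattice. It cannot cover a window with $w\ge\Delta/2$, whereas $h$ is positive for every $w$.

## VII. Conclusions

We have found the largest Lyapunov exponent that a weak 1D potential of given variance can sustain over a narrow energy window. It is given by Eqs. (4)–(6), which join the Bragg gap to the Born regime. A tunable speckle of finite aperture and without Bragg peaks comes arbitrarily close to it at every energy of the window. The gain is at least a factor of 2 over the RD speckle and at least √2 over any Rayleigh speckle. Once the half-width $w$ exceeds $0.552\,\Delta$, localized states confine the atoms more strongly than any band gap can.

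These results concern noninteracting atoms in the limit $\varepsilon\to0$, and approaching the optimum closely may require long blocks. We have not optimized the drag of an interacting condensate, the second problem studied in Ref. [8].

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur, *Introduction to the Theory of Disordered Systems* (Wiley, 1988).

[3] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999); F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. **512**, 125 (2012).

[4] J. Billy *et al.*, Nature **453**, 891 (2008).

[5] M. Płodzień and K. Sacha, Phys. Rev. A **84**, 023624 (2011).

[6] M. Piraud, A. Aspect, and L. Sanchez-Palencia, Phys. Rev. A **85**, 063611 (2012).

[7] M. Piraud and L. Sanchez-Palencia, Eur. Phys. J. Special Topics **217**, 91 (2013).

[8] A. Alamir, P. Capuzzi, S. Vartabi Kashanian, and P. Vignolo, arXiv:1309.4902.

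[9] Y. Bromberg and H. Cao, Phys. Rev. Lett. **112**, 213904 (2014); N. Bender *et al.*, arXiv:1807.00671 and arXiv:1906.11698.

[10] P. Kargaev and E. Korotyaev, Commun. Math. Phys. **169**, 597 (1995); E. Korotyaev, arXiv:math/0701437.

[11] V. A. Marchenko and I. V. Ostrovskii, Mat. Sb. **97**, 540 (1975).

[12] S. Kotani, in *Probabilistic Methods in Mathematical Physics* (Academic, 1987); I. Hur and C. Remling, arXiv:1108.5370.

[13] J. Skaar and O. H. Waagaard, IEEE J. Quantum Electron. **39**, 1238 (2003).

[14] R. P. Boas, *Entire Functions* (Academic, 1954), Sec. 7.5.

[15] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987); S. A. Denisov, Int. Math. Res. Surv. **2006**, 54517.

[16] P. F. Byrd and M. D. Friedman, *Handbook of Elliptic Integrals for Engineers and Scientists* (Springer, 1971).

[17] E. Korotyaev and D. Mokeev, arXiv:2009.07031.

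[18] P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).

[19] F. Wegner, Z. Phys. B **44**, 9 (1981); B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[20] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983); L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[21] W. Mantel, Wiskundige Opgaven **10**, 60 (1907); T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).
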